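\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Kom}{\mathcal{K}}
\newcommand{\NA}{\operatorname{NA}}
\DeclareMathOperator{\co}{co}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Non-norm-attaining operators]{An elementary approach to the existence of non-norm-attaining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a reflexive space and $F$ a Banach space such that $(E,F)$ has the bounded compact approximation property. Dantas, Jung and Mart\'inez-Cervantes proved the equivalence of three conditions:
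\begin{itemize}
\item[(i)] all operators from $E$ into $F$ are compact;
\item[(ii)] all operators from $E$ into $F$ attain their norms;
\item[(iii)] every bounded functional on $\Lin(E,F)$ is continuous for the topology of compact convergence.
\end{itemize}
We give a short proof which uses only the Hahn--Banach theorem and basic facts on reflexive spaces. A single inductive construction replaces the theorems of Pfitzner, Feder--Saphar and Amir--Lindenstrauss on which the original proof rests. It also shows that (ii) implies (iii) without any approximation property.
\end{abstract}

\maketitle

\section{Introduction}

A compact operator defined on a reflexive space attains its norm. In the opposite direction, J.R.~Holub \cite{H} showed that if $E$ and $F$ are reflexive and one of them has the approximation property, then the operators from $E$ into $F$ can all attain their norms only if they are all compact. J.~Mujica \cite{Mu} reached the same conclusion under the compact approximation property. The reflexivity of $F$ was removed by S.~Dantas, M.~Jung and G.~Mart\'inez-Cervantes \cite{DJM}, whose work starts from the following notion. (Notation is collected in Section~\ref{sec:prelim}.)

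\begin{definition}[\cite{DJM}]
The pair $(E,F)$ has the \emph{James property} when some relatively WOT-compact set $K\subseteq\Lin(E,F)$ satisfies
\begin{equation}\label{eq:James}
0\in\overline{K}^{WOT}\qquad\text{and}\qquad 0\notin\overline{\co}^{\|\cdot\|}(K).
\end{equation}
\end{definition}

They prove that this property produces an operator which does not attain its norm \cite[Theorem~A]{DJM}, and they deduce from it their main theorem \cite[Theorem~B]{DJM}. The deduction passes through three substantial results:
\begin{itemize}
\item H.~Pfitzner's solution of the boundary problem \cite{Pf};
\item the Amir--Lindenstrauss theorem on separable complementation \cite{AL};
\item the Feder--Saphar representation of $\Kom(E,F)^*$ \cite{FS}, which is compared with the tensor representation of $(\Lin(E,F),\tau_c)^*$.
\end{itemize}
Recent versions for multilinear maps \cite{GLM} and for adjoints \cite{DJMa} still rely on Pfitzner's theorem. For positive operators between Banach lattices, J.L.P.~Luiz and V.C.C.~Miranda \cite{LM} work with sequences, under a basis assumption, and use Simons' inequality instead.

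The aim of this note is to prove both theorems without the three results above. We keep the lettering of \cite{DJM}. In the first theorem, compactness of $K$ turns out to be unnecessary.

\begin{maintheorem}\label{thm:A}
Let $E$ and $F$ be Banach spaces. If a bounded set $K\subseteq\Lin(E,F)$ satisfies \eqref{eq:James}, then $\NA(E,F)\neq\Lin(E,F)$. In particular, this holds whenever $(E,F)$ has the James property.
\end{maintheorem}

The main theorem takes the form of a single chain of implications.

\begin{maintheorem}\label{thm:B}
For a reflexive space $E$ and a Banach space $F$, consider the statements
\begin{itemize}
\setlength\itemsep{0.3em}
\item[(a)] $\Kom(E,F)=\Lin(E,F)$;
\item[(b)] $\NA(E,F)=\Lin(E,F)$;
\item[(c)] $B_{\Kom(E,F)}$ is SOT-closed in $\Lin(E,F)$;
\item[(d)] $(\Lin(E,F),\tau_c)^*=(\Lin(E,F),\|\cdot\|)^*$.
\end{itemize}
Then
\[
\mathrm{(a)}\Longrightarrow\mathrm{(b)}\Longrightarrow\mathrm{(d)}\Longrightarrow\mathrm{(c)}.
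\]
If $(E,F)$ has the bounded compact approximation property, then also $\mathrm{(c)}\Longrightarrow\mathrm{(a)}$, and the four statements are equivalent.
\end{maintheorem}

In \cite{DJM}, the chains (a)~$\Rightarrow$~(b)~$\Rightarrow$~(c) and (a)~$\Rightarrow$~(d)~$\Rightarrow$~(c) are proved by separate arguments, and (b)~$\Rightarrow$~(d) is obtained under the approximation hypothesis. We prove (b)~$\Rightarrow$~(d) directly, after which each remaining implication takes a line or two. We have not found this implication in the literature for general $F$ without an approximation hypothesis; for reflexive $F$ it follows from \cite{H,Mu}.

The proof of Theorem~\ref{thm:B} is self-contained and independent of Theorem~\ref{thm:A}. In the latter we quote one classical result, solely to dispose of non-reflexive domains. This is James' theorem \cite{J}: \emph{a Banach space on which every bounded functional attains its norm is reflexive}.

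Both theorems come from Proposition~\ref{prop:key}, whose proof combines two known devices. The successive minimization is the one behind Simons' inequality \cite{S} (see also \cite{O}), and it goes back to James. Its use to recover a dual space from a boundary is in the spirit of G.~Godefroy \cite{G}. The norm-one projections go back to J.~Lindenstrauss \cite{L}, and obtaining them from mutually norming subspaces is standard (see \cite{OV}); composing with a projection onto a separable subspace is also a step in \cite{DJM}. Our contribution is to run the two devices in one induction, and to observe that the resulting finite-dimensional statement yields (d), and with it the whole theorem.

\section{Preliminaries}\label{sec:prelim}

Spaces may be real or complex, and $B_X$ is the closed unit ball of $X$. We write $\Lin(E,F)$, $\Kom(E,F)$ and $\NA(E,F)$ for the bounded, the compact and the norm-attaining operators from $E$ into $F$. For a subspace $Z\subseteq E$ and $T\in\Lin(E,F)$, put
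\[
\|T\|_Z:=\sup\{\|Tz\|:z\in B_Z\}.
\]
The seminorms $\|\cdot\|_Z$ with $\dim Z<\infty$ generate the strong operator topology (SOT). The seminorms $T\mapsto\sup_{x\in Q}\|Tx\|$ with $Q\subseteq E$ compact generate the topology $\tau_c$ of compact convergence. Thus $\tau_c$ lies between the SOT and the norm topology, and it agrees with the SOT on bounded sets.

By Hahn--Banach separation, locally convex topologies with the same dual have the same closed convex sets. This applies, for instance, to the SOT and the weak operator topology (WOT) \cite[Corollary~VI.1.5]{DS}.

The pair $(E,F)$ has the \emph{bounded compact approximation property} (BCAP) if for each $T\in\Lin(E,F)$ there is $\lambda\geq1$ with $T\in\lambda\overline{B_{\Kom(E,F)}}^{\tau_c}$. We allow $\lambda$ to depend on $T$.

Given subspaces $Z\subseteq E$ and $W\subseteq E^*$, we say that $W$ \emph{$\theta$-norms} $Z$ if
\[
\sup_{w\in B_W}|w(z)|\geq\theta\|z\|\qquad(z\in Z).
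\]
Exchanging the roles of $z$ and $w$ defines when $Z$ $\theta$-norms $W$. If $\theta<1$, a finite-dimensional subspace on either side is $\theta$-normed by a finite-dimensional subspace on the other side: take almost norming elements for a finite net of its unit sphere.

The following lemma is well known, and we include its proof.

\begin{lemma}\label{lem:proj}
Let $E$ be reflexive, and let $Z\subseteq E$ and $W\subseteq E^*$ be closed subspaces which $1$-norm each other. Then there is a projection $P$ of $E$ onto $Z$ with $\|P\|\leq1$.
\end{lemma}

\begin{proof}
Define $J\colon E\to W^*$ by $(Jx)(w)=w(x)$. Then $\|J\|\leq1$ and $J|_Z$ is an isometry, so $J(Z)$ is closed. Since $W$ is reflexive, a functional on $W^*$ which annihilates $J(Z)$ is an element of $W$ vanishing on $Z$, and hence is zero. So $J(Z)=W^*$, and we take $P=(J|_Z)^{-1}J$.
\end{proof}

\section{The Results}

We begin with the construction. It shows that, when all operators attain their norms, a lower bound for the norm on a bounded convex set can be detected on one finite-dimensional subspace.

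\begin{proposition}\label{prop:key}
Let $E$ be reflexive and suppose that $\NA(E,F)=\Lin(E,F)$. Let $C\subseteq\Lin(E,F)$ be a bounded, norm-closed, convex set with $\|T\|\geq1$ for all $T\in C$. Then there is a finite-dimensional subspace $Z\subseteq E$ such that $\|T\|_Z>1/2$ for all $T\in C$.
\end{proposition}

\begin{proof}
Suppose not. Starting from $S_0=0$, $W_0=\{0\}$ and $Z_1=\{0\}$, we construct operators $S_n$ and finite-dimensional subspaces $W_n\subseteq E^*$ and $Z_{n+1}\subseteq E$. At step $n\geq1$ the set
\[
C_n:=\{T\in C:\|T\|_{Z_n}\leq1/2\}
\]
is nonempty by assumption, and we choose in turn:
\begin{enumerate}
\setlength\itemsep{0.3em}
\item $T_n\in C_n$ which minimizes $T\mapsto\|S_{n-1}+2^{1-n}T\|$ on $C_n$ up to an error $8^{-n}$; we then put $S_n:=S_{n-1}+2^{-n}T_n$;
\item $W_n\supseteq W_{n-1}$ which $(1-\frac1n)$-norms $Z_n$;
\item $Z_{n+1}\supseteq Z_n$ which $(1-\frac1n)$-norms $W_n$ and contains a point where $S_n$ attains its norm.
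\end{enumerate}
Let $S:=\sum_{k\geq1}2^{-k}T_k$. The sets $C_n$ are bounded, closed, convex and decreasing, so
\[
R_n:=2^n(S-S_n)=\sum_{k\geq1}2^{-k}T_{n+k}\in C_{n+1}\qquad(n\geq0).
\]
In particular $S=R_0\in C$, and $\|S\|\geq1$.

By (2) and (3), the closures $Z_\infty$ of $\bigcup_nZ_n$ and $W_\infty$ of $\bigcup_nW_n$ $1$-norm each other. Let $P$ be the projection onto $Z_\infty$ given by Lemma~\ref{lem:proj}. By (3) we have $\|S_nP\|=\|S_n\|$ for all $n$, so $\|SP\|=\|S\|$. The operator $SP$ attains its norm at some $x\in B_E$, and $z:=Px\in B_{Z_\infty}$ satisfies $\|Sz\|=\|S\|$. Since $(R_n)$ is bounded, $\|R_n\|_{Z_{n+1}}\leq1/2$, and $z$ is in the closure of $\bigcup_nZ_n$, we get
\begin{equation}\label{eq:small}
\limsup_n\|R_nz\|\leq1/2.
\end{equation}

On the other hand, $S=S_{n-1}+2^{1-n}R_{n-1}$ with $R_{n-1}\in C_n$, so (1) gives
\[
2\|S_n\|-\|S_{n-1}\|\leq\|2S_n-S_{n-1}\|=\|S_{n-1}+2^{1-n}T_n\|\leq\|S\|+8^{-n}.
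\]
With $\delta_n:=\|S\|-\|S_n\|$, this reads $2^n\delta_n\geq2^{n-1}\delta_{n-1}-\frac12 4^{-n}$. As $\delta_0=\|S\|\geq1$, we obtain for every $n$
\[
\|R_nz\|\geq2^n\big(\|Sz\|-\|S_nz\|\big)\geq2^n\delta_n\geq1-\frac12\sum_{k\geq1}4^{-k}=\frac56,
\]
contrary to \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\NA(E,F)=\Lin(E,F)$. By \eqref{eq:James} we have $F\neq\{0\}$, so rank-one operators show that every functional on $E$ attains its norm. Hence $E$ is reflexive, by James' theorem. After scaling $K$, we may assume that $\|T\|\geq1$ on $C:=\overline{\co}^{\|\cdot\|}(K)$. Proposition~\ref{prop:key} then gives an SOT-neighborhood of $0$ which misses $C$. This is impossible, because $0\in\overline{C}^{WOT}=\overline{C}^{SOT}$. The last assertion follows since relatively WOT-compact sets are bounded, by the uniform boundedness principle.
\end{proof}

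Applying Proposition~\ref{prop:key} to a level set of a functional gives the central implication of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:dual}
If $E$ is reflexive and $\NA(E,F)=\Lin(E,F)$, then every norm-continuous linear functional on $\Lin(E,F)$ is $\tau_c$-continuous.
\end{proposition}

\begin{proof}
Let $\|\varphi\|\leq1$, and let $Z$ be given by Proposition~\ref{prop:key} for the (possibly empty) set
\[
C:=\{T\in\Lin(E,F):\varphi(T)=1,\ \|T\|\leq2\}.
\]
If $|\varphi(T)|>\frac12\|T\|$, then $T/\varphi(T)\in C$, and so $|\varphi(T)|<2\|T\|_Z$. In all cases, therefore,
\[
|\varphi(T)|\leq2\|T\|_Z+\tfrac12\|T\|.
\]
By the Hahn--Banach theorem, $(T,T)\mapsto\varphi(T)$ extends from the diagonal of $\Lin(E,F)\times\Lin(E,F)$ to a functional dominated by the seminorm $(U,V)\mapsto2\|U\|_Z+\frac12\|V\|$. Restricting it to the two factors, we get
\[
\varphi=\psi+\tfrac12\varphi',\qquad|\psi(T)|\leq2\|T\|_Z,\qquad\|\varphi'\|\leq1.
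\]
Repeating this with $\varphi'$, and so on, we obtain $\varphi=\sum_{n\geq0}2^{-n}\psi_n$, where $|\psi_n(T)|\leq2\|T\|_{Z_n}$ for some finite-dimensional subspaces $Z_n\subseteq E$. The set $Q:=\bigcup_{n\geq0}(2/3)^nB_{Z_n}$ is compact, since its pieces are compact, contain $0$ and shrink to $0$. Finally,
\[
|\varphi(T)|\leq2\sum_{n\geq0}(3/4)^n\sup_{x\in Q}\|Tx\|=8\sup_{x\in Q}\|Tx\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) $\Rightarrow$ (b). A compact operator is weak-to-norm continuous on the weakly compact set $B_E$, so it attains its norm.

(b) $\Rightarrow$ (d). This is Proposition~\ref{prop:dual}, as $\tau_c$ is coarser than the norm topology.

(d) $\Rightarrow$ (c). The set $B_{\Kom(E,F)}$ is convex and norm-closed, hence $\tau_c$-closed by (d). Being bounded, it has the same closure in the SOT as in $\tau_c$.

(c) $\Rightarrow$ (a), under the BCAP. Each $T\in\Lin(E,F)$ lies, for some $\lambda$, in $\lambda\overline{B_{\Kom(E,F)}}^{\tau_c}\subseteq\lambda\overline{B_{\Kom(E,F)}}^{SOT}=\lambda B_{\Kom(E,F)}$.
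\end{proof}

\begin{remark}
Under (d), the subspace $\Kom(E,F)$ is itself $\tau_c$-closed. So the same proof gives the equivalence of (a), (b) and (d) as soon as $\Kom(E,F)$ is $\tau_c$-dense in $\Lin(E,F)$, with no bound on the approximating operators.
\end{remark}

\end{document}
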